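\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Comb}{\operatorname{Comb}}
\newcommand{\Shaker}{\operatorname{Shaker}}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}

\title{Comb Sort Revisited:\\ No Gap Sequence Sorts in $O(n\log n)$ Average Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Comb sort, or Dobosiewicz sort, is the variant of Shellsort that makes a single bubble-sort sweep for each gap. In experiments it sorts random inputs with $O(\log n)$ gaps, but it has remained open whether any gap sequence gives average time $O(n\log n)$. We prove that none does. Every gap sequence, decreasing or not, needs $\Omega(n\log n\log\log n)$ comparisons on average.

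We also determine the tradeoff behind this bound. With $p\le\log n\log\log n$ gaps, the best average time is of order $n^2/2^{\Theta(p/\log\log n)}$. The previous lower bound was $\Omega(n^2/2^p)$. Sweeping in both directions removes the $\log\log n$ from the exponent. Finally, we give gaps with average time $O(n\log^2n/(\log\log n)^2)$, improving on the $O(n\log^2 n)$ bound of Pratt's sequence. The proofs adapt the analysis of fixed-offset hash tables by Hu, Kuszmaul, Liang, Walzer, Yu and Zhou.
\end{abstract}

\section{Introduction}

In 1959, Shell \cite{shell} proposed speeding up insertion sort by running it first on keys that lie far apart. In 1980, Dobosiewicz \cite{dob} tried the same remedy on bubble sort. A \defn{comb pass} with gap $h$ goes through the pairs of positions
\[
(1,1+h),\ (2,2+h),\ \ldots,\ (n-h,n)
\]
once, exchanging each pair of keys that is out of order. The algorithm makes one pass for each gap of a sequence $h_1,\ldots,h_p$. It then makes passes with gap $1$ until nothing moves.

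Lacey and Box \cite{lb} rediscovered the method in 1991 and named it \defn{comb sort}. Bubble sort is slow because of its \emph{turtles}, the small keys that start far to the right and advance one step per pass. Large gaps are meant to bring the turtles home early. In experiments they do: if each gap is the previous one divided by about $1.3$, very little work is left for the final stage.

Two relatives behave similarly. \defn{Shaker sort} \cite{is} follows each sweep with a sweep in the opposite direction, and \defn{brick sort} \cite{sedgewick} replaces it with two parallel rounds. Sedgewick's 1996 survey \cite{sedgewick} discusses these algorithms as candidates for simple probabilistic sorting networks. Goodrich \cite{goodrich} later noted that an $O(n\log n)$ average-time bound was not known for any of them. For Shellsort itself, Du and Wan \cite{dw} have now proved such a bound.

Much less is known about comb sort. Pratt's gaps $2^a3^b$ \cite{pratt} give time $O(n\log^2n)$. Brejov\'a \cite{brejova} proved in 2001 that, with $p$ gaps, comb sort takes average time $\Omega(n^2/2^p)$ and shaker sort takes average time $\Omega(n^2/4^p)$. These lower bounds are trivial once $p\ge\log_2 n$, so they do not reach the sequences used in practice. Three questions remain:
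\begin{enumerate}
\item Does some gap sequence give comb sort an average time of $O(n\log n)$?
\item How much can $p$ passes achieve, and does it help to sweep in both directions?
\item Can any gap sequence beat Pratt's on average?
\end{enumerate}

\subsection{Contribution}

\paragraph{The turtles survive.}
Our main result answers Question 1 in the negative. Every gap sequence takes average time $\Omega(n\log n\log\log n)$. In fact, almost no permutation can be sorted by $o(\log n\log\log n)$ comb passes, even if the gaps are chosen after seeing it. With a fixed shrink factor such as $1.3$, the average time is $\Theta(n^2)$. These statements are asymptotic. Our proofs take effect only for enormous $n$, so they do not conflict with the experiments.

\paragraph{One direction versus two.}
Each halving of the average time of comb sort costs $\Theta(\log\log n)$ passes, for as long as $p\le\log n\log\log n$. For shaker sort it costs $\Theta(1)$ passes, for as long as $p\le\log n$. In particular, $O(\log n)$ gaps leave comb sort at time $n^{2-o(1)}$ but can bring shaker sort to time $n^{2-\Omega(1)}$. This answers Question 2 in these ranges.

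\paragraph{Beyond Pratt's sequence.}
The answer to Question 3 is yes. A suitable random sequence of $O(\log^2n/(\log\log n)^2)$ gaps sorts any fixed input with high probability, using comb, shaker or brick passes.

\begin{table}[h]
\centering\small
\caption{Average time with the best gap sequence, up to constant factors.}
\begin{tabular}{lllll}
\toprule
algorithm & number of gaps & previous & this paper & reference\\
\midrule
comb & any & $\Omega(n\log n)$ & $\Omega(n\log n\log\log n)$ & Thm.~\ref{thm:lower}\\
comb & any & $O(n\log^2n)$ & $O(n\log^2n/(\log\log n)^2)$ & Cor.~\ref{cor:long}\\
comb & $p\le\log n\log\log n$ & $\Omega(n^2/2^p)$ & $n^2/2^{\Theta(p/\log\log n)}$ & Thms.~\ref{thm:lower}, \ref{thm:short}\\
shaker & $p\le\log n$ & $\Omega(n^2/4^p)$ & $n^2/2^{\Theta(p)}$ & Thm.~\ref{thm:short}, \cite{brejova}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{A technique from hashing.}
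Our starting point is the work of Hu, Kuszmaul, Liang, Walzer, Yu and Zhou \cite{hu} on anti-Robin Hood hash tables. Such a table can be filled in rounds, where all unplaced keys try the same offset. Their analysis rests on a conservation law: each unplaced key leaves a slot free somewhere. For random offsets this creates negative feedback, since a large backlog is easy to place. For arbitrary offsets, Harris's inequality shows that a round does no better than it would if keys and free slots were independent \cite[Section 5.3]{hu}. The relevant counts are concentrated because one key changes them by at most one.

We use all of these ideas, with turtles as the unplaced keys and gaps as the offsets. The main addition is an argument that separates distance scales, so that comb sort must pay $\log\log n$ passes at each of $\Omega(\log n)$ scales.

\paragraph{What remains open.}
We do not close the gap between the first two rows of the table. We also do not decide whether shaker sort or brick sort can achieve $O(n\log n)$.

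\subsection{Other related work}

Poonen \cite{poonen} and Plaxton and Suel \cite{ps} proved worst-case lower bounds of $\Omega(n\log^2n/(\log\log n)^2)$ for Shellsort and related algorithms. They construct special inputs, so their bounds do not apply on average. Brejov\'a's average-case bounds use the incompressibility method of Jiang, Li and Vit\'anyi \cite{jlv}; see the survey \cite{vitanyi}. Recent work on Shellsort proper includes \cite{dw,pang,yu}, and random gaps and threshold arguments occur in that literature too. A Shellsort pass sorts its subarrays completely, so it can carry an occasional turtle a long way at little cost. A comb pass cannot.

Our lower bound is not a consequence of obliviousness alone. Comparator networks of size $O(n\log n)$ can sort every input \cite{aks}, and simpler ones sort most inputs \cite{lp,goodrich}. The closest precedent we know for the factor $\log\log n$ is due to Leighton, Ma and Suel \cite{lms}. They showed that networks which separate the smaller half of a random input from the larger half have optimal size $\Theta(n\log\log n)$.

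\subsection{Outline}

Section~\ref{sec:prelim} reduces sorting to a process on binary strings. Section~\ref{sec:lower} proves the main lower bound. Section~\ref{sec:short} proves the matching upper bounds for short gap sequences, and Section~\ref{sec:long} improves on Pratt's sequence. The last three sections can be read independently.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is sufficiently large, $\log$ is the binary logarithm, and gaps are integers in $[1,n)$. The \defn{comparator} $(i,i+h)$ puts the smaller of its two keys at position $i$. A \defn{shaker pass} is a comb pass followed by the same comparators in reverse order. A \defn{brick pass} applies the comparators $(i,i+h)$ with $\lceil i/h\rceil$ odd, and then the rest. Shaker sort is comb sort with every pass, including those of the final stage, replaced by a shaker pass.

Time means the number of comparisons. Let $\Comb(n,p)$ be the least average time of comb sort on a uniformly random permutation, over all sequences of at most $p$ gaps. Define $\Shaker(n,p)$ likewise, and let $\Comb(n)=\min_p\Comb(n,p)$.

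\paragraph{From keys to bits.}
Given a threshold, replace each key by $0$ if it is at most the threshold and by $1$ otherwise. This commutes with every comparator. We pad the result with zeros on the left and ones on the right, obtaining a \defn{string} $x\in\{0,1\}^{\Z}$. We regard the bits as particles, and never exchange equal bits. Zeros then move only left, and ones move only right. For a gap $h$, a \defn{chain} is a residue class of positions modulo $h$.

When a comb pass reaches the comparator $(i,i+h)$, position $i$ holds the largest bit of its chain up to $i$, and position $i+h$ is still untouched. The pass therefore maps $x$ to the string
\begin{equation}\label{eq:pass}
x'_i=x_{i+h}\wedge\bigvee_{m\ge0}x_{i-mh}.
\end{equation}
A zero moves left by exactly $h$ if there is a one earlier in its chain. Otherwise it is \defn{blocked} and stays where it is.

Equivalently, a comb pass turns the first one of each chain into a zero and shifts the string left by $h$. The reverse sweep turns the last zero into a one and shifts right. So the effect of a shaker pass on the string is to exchange the first one and the last zero of each unsorted chain. By \eqref{eq:pass} and its mirror image, both kinds of pass are monotone maps on strings and commute with translations.

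The \defn{lag} of an array is the maximum, over its keys, of position minus rank.

\begin{lemma}\label{lem:lag}
An array of lag $D$ needs exactly $D$ comb passes with gap $1$ to become sorted.
\end{lemma}
\begin{proof}
A pass moves a key left by at most one position, so $D$ passes are necessary. Conversely, take the $k$ smallest keys as the zeros. The last zero starts at position at most $k+D$, and it moves left in every pass until it reaches position $k$.
\end{proof}

\paragraph{Random inputs.}
We take the keys to be independent and uniform in $[0,1]$. For an integer $b\in[0,n]$, the string at \defn{level} $b$ uses the threshold $b/n$. We index this string so that array position $b$ becomes position $0$. Fix a sequence of comb or shaker passes, let $x^t$ be the string after $t$ passes, and define
\[
q_t(i)=\Pr[x^t_i=0],\qquad Z_t(s)=\sum_{i>s}q_t(i).
\]
The quantity $Z_t(s)$ is nonincreasing in both $s$ and $t$. When we discuss a single pass with gap $h$, the symbols $x,q,Z$ refer to the time just before it, and we write
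\[
\sigma(i)=\sum_{m\ge1}\bigl(1-q(i-mh)\bigr)
\]
for the expected number of ones that precede $i$ in its chain.

We use two standard facts about functions of $n$ independent bits. \emph{Harris's inequality} \cite{harris} says that two nondecreasing functions have nonnegative covariance, as do two nonincreasing functions. Since passes are monotone, it applies to functions of $x^t$. \emph{McDiarmid's inequality} \cite{mcd} says that if each bit affects $f$ by at most $1$, then $\Pr[|f-\E f|\ge y]\le2e^{-2y^2/n}$.

\begin{lemma}\label{lem:basic}
The following hold at every level and time, and for every integer $s$.
\begin{enumerate}
\item[(a)] \emph{Monotonicity.} $q(i)$ is nonincreasing in $i$, and $\sigma(i)$ is nondecreasing in $i$.
\item[(b)] \emph{Conservation.} $\sum_{i=s+1}^{s+h}\sigma(i)=\sum_{j\le s}(1-q(j))=Z(s)+s$.
\item[(c)] \emph{Balance.} For $i\le s$ we have $\sigma(i)\le(Z(s)+s)/h$. For $s\le i\le s+h$, the value $\sigma(i)$ is within $1$ of $(Z(s)+s)/h$.
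\item[(d)] \emph{Concentration.} The number of zeros in a fixed set of array positions differs from its mean by $y$ or more with probability at most $2e^{-2y^2/n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bits of $x^0$ are independent and $q_0$ is nonincreasing. Hence $(x^0_i)_i$ is stochastically dominated by its translate $(x^0_{i+1})_i$. A monotone map that commutes with translations preserves this relation, which gives (a).

The first equality in (b) regroups the terms. For the second, consider the number of ones at positions at most $s$ minus the number of zeros at positions above $s$. This equals $s+b$ minus the number of zeros in the array, so its mean is $s$.

By (a) and (b), the value $(Z(s)+s)/h$ lies between $\sigma(s)$ and $\sigma(s+h)\le\sigma(s)+1$. This gives (c).

Finally, passes are monotone and preserve the number of ones in the array. So raising one input bit raises exactly one output bit, and (d) follows from McDiarmid's inequality.
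\end{proof}

\section{Lower Bounds for Comb Sort}\label{sec:lower}

This section proves our main result.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that, for all $p$,
\[
\Comb(n)=\Omega(n\log n\log\log n)\qquad\text{and}\qquad
\Comb(n,p)=\Omega\bigl(n^2\,2^{-Cp/\log\log n}\bigr).
\]
\end{theorem}

We will find a distance scale that few gaps come close to, and show that turtles survive at that scale. Fix gaps $h_1,\ldots,h_p$. Call a gap \defn{huge} if it exceeds $3n/4$. Passes with huge gaps can be very cheap, so we give each gap the weight
\[
\omega(h)=\min\{1,\,4(n-h)/n\},
\]
which is $1$ unless $h$ is huge. Set $K=\lfloor\frac1{10}\ln\ln n\rfloor$.

\begin{definition}[Quiet scale]
A power of four $r$ is \defn{quiet} if $n^{0.9}\le2Kr\le n/100$ and
\begin{equation}\label{eq:quiet}
\sum_{t=1}^p\omega(h_t)\min\{h_t/r,\ r/h_t\}^{1/2}\le K.
\end{equation}
\end{definition}

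\begin{proposition}\label{prop:quiet}
If $r$ is quiet, then with probability at least $1-\exp(-n^{3/4})$ the lag after the $p$ comb passes is at least $Kr/4$.
\end{proposition}

To prove the proposition, we fix a quiet $r$, put $s=2Kr$, and work at level $b=\lfloor n/2\rfloor$. A comparator with a huge gap then joins a position below $-n/5$ to a position above $n/4$.

\subsection{Intuition of the Proof}

\paragraph{Observation 1: a pass is a round of hashing.}
Think of the zeros to the right of $s$ as unplaced keys, and of the ones to its left as free slots. Conservation says that the free slots outnumber the unplaced keys by $s$ on average. A zero can cross $s$ only if its chain contains a free slot. By Harris's inequality, dependence between the bits can only make this less likely.

\paragraph{Observation 2: a gap matters only near its own scale.}
Suppose that about $s$ keys are unplaced. A gap $h\ll s$ hardly moves them. A gap $h\gg s$ spreads the $O(s)$ free slots over $h$ chains, so most keys find none.

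\paragraph{Observation 3: one scale takes $\log\log n$ passes.}
For $h\approx s$, a chain has $O(1)$ uncertain positions. If zeros have density $\delta$ there, then a zero is blocked with probability at least $\delta^{O(1)}$. So a pass multiplies $\ln(1/\delta)$ by at most a constant. The density must fall from a constant to $n^{-\Omega(1)}$, and this takes $\Omega(\log\log n)$ passes.

\paragraph{Other technical considerations.}
The gaps come in any order, so we must first find a moment at which the zeros are dense at scale $s$. We must also account for gaps somewhat smaller than $s$, whose chains have many uncertain positions. A single density $\delta$ would lose too much here. We instead bound $\ln(1/q_t(i))$ by an exponential function of $i$, which turns the sum along a chain into a geometric series.

\subsection{The Progress of a Single Pass}

\begin{lemma}[Progress bound]\label{lem:flux}
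Consider a comb pass with gap $h$. Write $Z=Z(s)$, and let $\Delta$ be the amount by which the pass decreases it. Then
\begin{equation}\label{eq:flux}
\Delta\le\sum_{i=s+1}^{s+h}q(i)\Bigl(1-\prod_{m\ge1}q(i-mh)\Bigr)
\le\min\Bigl\{h\,q(s),\ \frac{Z(Z+s)}h\Bigr\}.
\end{equation}
Moreover, if $Z\ge s$, then $Z-\Delta\ge e^{-15}Z$.
\end{lemma}
\begin{proof}
The zeros that cross $s$ are the unblocked zeros in $(s,s+h]$. Position $i$ holds a blocked zero exactly when $x_{i-mh}=0$ for all $m\ge0$. By Harris's inequality, this has probability at least $\prod_{m\ge0}q(i-mh)$, which proves the first inequality.

The sum in \eqref{eq:flux} is at most $h\,q(s)$ by monotonicity. It is also at most $\sum_{i=s+1}^{s+h}q(i)\sigma(i)$. The sequences $q$ and $\sigma$ are oppositely ordered, so Chebyshev's sum inequality and conservation bound this by $Z(Z+s)/h$.

Now suppose $Z\ge s$. We may assume $\Delta>Z/2$. Then \eqref{eq:flux} forces $Z/2<h<4Z$ and $q(s)>1/8$. For $j\le s$ we therefore have $q(j)>1/8$, and so $q(j)\ge e^{-3(1-q(j))}$. By Lemma~\ref{lem:basic}(c), $\sigma(i)\le1+2Z/h\le5$ on $(s,s+h]$. Each product in \eqref{eq:flux} is thus at least $e^{-15}$, and $\Delta\le(1-e^{-15})Z$.
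\end{proof}

\subsection{Finding a Dense Moment}

The next lemma says that the zeros cannot leave scale $s$ while remaining sparse.

\begin{lemma}\label{lem:dense}
Either $Z_p(s)\ge e^{-16}s$, or there is a time $\tau\le p$ with
\begin{equation}\label{eq:dense}
Z_\tau(s)\le s\qquad\text{and}\qquad q_\tau(s)\ge K^{-8}.
\end{equation}
\end{lemma}
\begin{proof}
Assume that no time satisfies \eqref{eq:dense}, and that $Z_p(s)\le s$. Since $s\le n/100$, we have $Z_0(s)>s$. Let $t_0$ be the first time with $Z_{t_0}(s)\le s$. Lemma~\ref{lem:flux} gives $Z_{t_0}(s)\ge e^{-15}s$.

Put $\eta=K^{-8}$. Before each later pass we have $Z(s)\le s$ and $q(s)<\eta$. We claim that such a pass satisfies
\begin{equation}\label{eq:sparse}
\Delta\le6\eta^{1/4}s\cdot\omega(h)\min\{h/s,\ s/h\}^{1/2}.
\end{equation}
If $h\le s$, this follows from $\Delta\le\eta h$. If $s<h\le3n/4$, then \eqref{eq:flux} gives
\[
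\Delta\le(\eta h)^{1/4}(2s^2/h)^{3/4}\le2\eta^{1/4}s\,(s/h)^{1/2}.
\]
If $h$ is huge, a term of the sum in \eqref{eq:flux} vanishes unless both $i$ and $i-h$ lie in the array. There are at most $n-h$ such terms, and in each of them the product equals $q(i-h)$. Since $i>n/4$ and $i-h<-n/5$, monotonicity and conservation give
\[
q(i)\le\min\{\eta,\,5s/n\},\qquad 1-q(i-h)\le10s/n.
\]
Hence $\Delta\le(n-h)(5\eta s/n)^{1/2}(10s/n)$, which again implies \eqref{eq:sparse}.

Because $s=2Kr$, we have $\min\{h/s,s/h\}\le2K\min\{h/r,r/h\}$. Summing \eqref{eq:sparse} and using \eqref{eq:quiet}, the total decrease after time $t_0$ is at most
\[
6K^{-2}s\cdot\sqrt{2K}\cdot K=o(s).
\]
Therefore $Z_p(s)\ge e^{-16}s$.
\end{proof}

\subsection{Dense Zeros Survive a Quiet Scale}

\begin{lemma}\label{lem:barrier}
If some time $\tau$ satisfies \eqref{eq:dense}, then $q_p(s/2)\ge\exp(-e^{9K})$.
\end{lemma}
\begin{proof}
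Let $\lambda_t(i)=-\ln q_t(i)$. Equation \eqref{eq:pass} shows that $x'_i=0$ if $x_{i+h}=0$, and also if $x_{i-mh}=0$ for all $m\ge0$. Applying Harris's inequality to the second event, we obtain the two bounds
\begin{equation}\label{eq:two}
\lambda_t(i)\le\lambda_{t-1}(i+h_t),\qquad
\lambda_t(i)\le\sum_{m\ge0}\lambda_{t-1}(i-mh_t).
\end{equation}
We will use the first for gaps up to $r$, and the second for larger gaps.

\paragraph{The far left.}
For $t\ge\tau$, conservation gives $\sum_{j\le s}(1-q_t(j))\le2s$. By monotonicity, $q_t(j)\ge1/2$ for all $j\le-3s$. Hence
\begin{equation}\label{eq:left}
\lambda_t(j)\le2\bigl(1-q_t(j)\bigr)\qquad(j\le-3s,\ t\ge\tau).
\end{equation}

\paragraph{The inductive bound.}
Let $\kappa_t=0$ if $h_t$ is huge, and let $\kappa_t=\min\{h_t/r,r/h_t\}$ otherwise. By \eqref{eq:quiet}, $\sum_t\kappa_t\le K$. Start from $A_\tau=8\ln K$ and $s_\tau=s$, and define
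\[
A_t=e^{\kappa_t}A_{t-1}+8K\kappa_t,\qquad
s_t=\begin{cases}s_{t-1}-h_t&\text{if }h_t\le r,\\ s_{t-1}&\text{otherwise.}\end{cases}
\]
We claim that, for $\tau\le t\le p$,
\begin{equation}\label{eq:barrier}
\lambda_t(i)\le A_t\,e^{(i+3s)/r}\qquad(-3s<i\le s_t).
\end{equation}
At time $\tau$ this follows from \eqref{eq:dense} and monotonicity. For the inductive step, let $h=h_t$.

If $h\le r$, the first bound in \eqref{eq:two} costs a factor $e^{h/r}=e^{\kappa_t}$, as allowed. If $h$ is huge, the pass does not touch the interval $(-3s,s]$.

In the remaining case we split the sum in \eqref{eq:two}. By induction, the terms with $i-mh>-3s$ add up to at most
\[
\frac{A_{t-1}e^{(i+3s)/r}}{1-e^{-h/r}}\le e^{\kappa_t}A_{t-1}e^{(i+3s)/r},
\]
where we used $1/(1-e^{-y})\le1+1/y\le e^{1/y}$. All other terms have $m\ge1$. By \eqref{eq:left} and Lemma~\ref{lem:basic}(c), they add up to at most
\[
2\sigma(i)\le4s/h=8K\kappa_t.
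\]
Since $e^{(i+3s)/r}\ge1$, this proves \eqref{eq:barrier}.

\paragraph{The final time.}
We have $A_p\le e^K(8\ln K+8K^2)$ and $s_p\ge s-rK=s/2$. Taking $i=s/2$ in \eqref{eq:barrier} gives $\lambda_p(s/2)\le A_pe^{7K}\le e^{9K}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We first turn these expectations into a statement about almost all inputs.

\begin{proof}[Proof of Proposition~\ref{prop:quiet}]
By the choice of $K$, we have $e^{9K}\le(\ln n)^{0.9}$. Lemmas~\ref{lem:dense} and~\ref{lem:barrier} therefore give
\[
Z_p(s/4)\ge\max\bigl\{Z_p(s),\ (s/4)\,q_p(s/2)\bigr\}\ge s\,n^{-o(1)}\ge n^{0.89}.
\]
By Lemma~\ref{lem:basic}(d), some zero ends to the right of $s/4$, except with probability $2\exp(-2n^{0.78})$. Also, the array contains at most $b+s/8$ zeros, except with probability $2\exp(-n^{0.8}/32)$. When both events hold, a key of rank at most $b+s/8$ lies beyond array position $b+s/4$. The lag is then at least $s/8=Kr/4$.
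\end{proof}

It remains to find a quiet scale.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $P=\sum_t\omega(h_t)$, and suppose first that $P\le\frac1{2000}\log n\log\log n$. Let $r_0$ be the largest power of four with $2Kr_0\le n/100$. Consider the scales $r=r_04^{-j}$ for integers $0\le j\le4P/K$. There are more than $4P/K$ of them. Since $K\ge\frac1{20}\log\log n$, each satisfies
\[
2Kr\ge\frac n{400}\,2^{-160P/\log\log n}\ge n^{0.9}.
\]
For any $h$, the sum of $\min\{h/r,r/h\}^{1/2}$ over all powers of four is at most $4$. So the left side of \eqref{eq:quiet}, summed over our scales, is at most $4P$, and one of the scales is quiet. By Proposition~\ref{prop:quiet},
\begin{equation}\label{eq:lag}
\Pr\Bigl[\text{lag}\ge\frac n{3200}\,2^{-160P/\log\log n}\Bigr]\ge1-\exp(-n^{3/4}).
\end{equation}
By Lemma~\ref{lem:lag}, the final stage has average cost $\Omega(n^22^{-160P/\log\log n})$, which is $\Omega(n^{1.9})$.

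If instead $P>\frac1{2000}\log n\log\log n$, then the $p$ passes themselves cost $\sum_t(n-h_t)\ge nP/4$. This proves the bound on $\Comb(n)$.

For the bound on $\Comb(n,p)$, take $C=2000$. If $p\le\frac1{2000}\log n\log\log n$, use \eqref{eq:lag} and $P\le p$. For larger $p$, the claimed bound is weaker than $\Omega(n)$.
\end{proof}

\begin{corollary}
\leavevmode
\begin{enumerate}
\item[(a)] If $h_{t+1}\le h_t/\rho$ for all $t$, where $\rho>1$ is constant, then comb sort takes average time $\Theta(n^2)$.
\item[(b)] All but an $e^{-\sqrt n}$ fraction of permutations cannot be sorted by any sequence of at most $\frac1{2000}\log n\log\log n$ comb passes.
\item[(c)] Run Shellsort, with any gaps, on a permutation as in (b). Let $d_t$ be the largest number of keys passed by a single insertion in pass $t$. Then $\sum_td_t=\Omega(\log n\log\log n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
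In (a), the left side of \eqref{eq:quiet} is $O(1)$. So $r_0$ itself is quiet, and the lag is $\Omega(n)$ with high probability. Part (b) follows from \eqref{eq:lag} by a union bound over the $\exp(O(\log^3n))$ gap sequences. In (c), each chain of pass $t$ has lag at most $d_t$. By Lemma~\ref{lem:lag}, that pass can be replaced by $d_t$ comb passes, and (b) applies.
\end{proof}

\section{Upper Bounds for Short Gap Sequences}\label{sec:short}

We now show that the tradeoff in Theorem~\ref{thm:lower} is tight, and that shaker sort does better.

\begin{theorem}\label{thm:short}
There is an absolute constant $c>0$ such that
\begin{align*}
\Comb(n,p)&=O\bigl(n^2\,2^{-cp/\log\log n}\bigr)&&\text{for }p\le\log n\log\log n,\\
\Shaker(n,p)&=O\bigl(n^2\,2^{-cp}\bigr)&&\text{for }p\le\log n.
\end{align*}
Both bounds are attained by strictly decreasing gap sequences.
\end{theorem}

The idea is to choose gaps for which Harris's inequality is nearly an equality. Conservation then supplies the negative feedback.

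\subsection{Choosing Gaps with Nearly Independent Chains}

Let $\mathcal B$ be the set of levels in $[0,n]$ that are multiples of $\lceil n^{0.6}\rceil$. Fix the passes made so far. For a chain $Q$ of the next pass, let
\[
\Gamma_Q=\sum_{i,j\in Q,\ i<j}\Cov(x_i,x_j).
\]
Call the next gap \defn{generic} if $\sum_Q\Gamma_Q\le n^{0.6}$ at every level in $\mathcal B$.

\begin{lemma}\label{lem:generic}
Any set of at least $n^{0.9}$ gaps, each at least $n^{0.95}$, contains a generic gap.
\end{lemma}
\begin{proof}
All the covariances are nonnegative by Harris's inequality. The number of ones in the array is conserved and has variance at most $n/4$. Hence $\sum_{i<j}\Cov(x_i,x_j)\le n/8$ at each level.

A distance $0<j-i<n$ is divisible by at most $n^{0.05}$ of the given gaps, and $|\mathcal B|\le2n^{0.4}$. So the sum of $\sum_Q\Gamma_Q$ over all these gaps and levels is at most $n^{1.45}$. For some gap, the sum over levels is at most $n^{0.55}$.
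\end{proof}

Small covariances give near-independence through the following standard inequality, which is in the style of Newman \cite{newman}.

\begin{lemma}\label{lem:newman}
If $I$ is a subset of a chain $Q$, then
\[
\Pr[x_i=0\text{ for all }i\in I]\le\prod_{i\in I}q(i)+\Gamma_Q.
\]
The same holds for ones, with $1-q(i)$ in place of $q(i)$.
\end{lemma}
\begin{proof}
The padding is deterministic, so we may assume that $I$ is finite. Let $y_1,y_2,\ldots$ be the indicators of the individual events. For $l\ge2$, the function $\sum_{j<l}y_j-\prod_{j<l}y_j$ is nondecreasing in each $y_j$. Its covariance with $y_l$ is nonnegative by Harris's inequality. Therefore
\[
\E\prod_{j\le l}y_j\le\E y_l\cdot\E\prod_{j<l}y_j+\sum_{j<l}\Cov(y_j,y_l),
\]
and the lemma follows by induction on $l$.
\end{proof}

\subsection{Halving the Lag}

Let $L=\lceil\log\log n\rceil$.

\begin{lemma}\label{lem:phase}
Let $H$ be an integer with $n^{0.95}\le H\le n/(8L)$. Suppose that, after a fixed sequence of comb passes, the lag is at most $16LH$ except with probability $\delta\le n^{-2}$. Then there are $33L$ decreasing gaps in $(H,2H]$ after which the lag is at most $8LH$, except with probability $\delta+n^{-3}$.
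\end{lemma}
\begin{proof}
Split $(H,2H]$ into $33L$ intervals of at least $n^{0.9}$ integers each. We take one gap from each interval, in decreasing order. Let $J=17L$. The first $J$ gaps are chosen one at a time to be generic, and will make the turtles sparse. The last $16L$ are chosen at random, and will remove them.

\paragraph{Step 1: the feedback inequality.}
Fix a level in $\mathcal B$, and consider a generic pass. The zeros beyond $s$ after the pass are those that were beyond $s+h$, together with the blocked zeros in $(s,s+h]$. By Lemma~\ref{lem:newman} and monotonicity, their expected number is at most
\[
Z(s+h)+\beta Z(s)+n^{0.6},\qquad\text{where }\beta=\prod_{m\ge1}q(s-mh).
\]
We have two bounds on $\beta$. Lemma~\ref{lem:basic}(c) gives $\beta\le e^{-\sigma(s)}\le e^{1-s/h}$. Monotonicity gives $\beta\le q(s-2H)\le Z(s-3H)/H$.

Count time from the first new pass, and put $z_t(j)=Z_t(jH)/H$ and $\gamma=n^{0.6}/H$. For $j\ge0$ and $t<J$, we have shown that
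\begin{equation}\label{eq:feedback}
z_{t+1}(j)\le z_t(j+1)+\min\bigl\{e^{1-j/2},\,z_t(j-3)\bigr\}\,z_t(j)+\gamma.
\end{equation}

\paragraph{Step 2: repeated squaring.}
At time $0$, a zero can lie beyond $JH$ only if the lag exceeds $16LH$ or the array has more than $b+LH$ zeros. Hence $Z_0(JH)\le1$. It follows that $z_0(j)\le\gamma$ for $j\ge J$, and that $z_t(j)\le J+1$ for $j\ge0$.

For $j\ge0$, $t\le J$ and $j+t\ge J$, iterating \eqref{eq:feedback} gives
\begin{equation}\label{eq:unroll}
z_t(j)\le(J+1)\gamma+\sum_{u=0}^{t-1}\min\bigl\{e^{1-j_u/2},\,z_u(j_u-3)\bigr\}\,z_u(j_u),
\qquad j_u=j+t-1-u.
\end{equation}
Let $w_\ell$ be the supremum of $z_t(j)$ over the region
\[
\mathcal R_\ell=\{(t,j):0\le t\le J,\ \ j\ge L+3\ell,\ \ j+t\ge J+4\ell\}.
\]
The first term of the minimum in \eqref{eq:unroll} gives
\[
w_0\le(J+1)\gamma+J(J+1)e^{1-L/2}\le\frac1{4J}.
\]
If $(t,j)\in\mathcal R_{\ell+1}$, then $(u,j_u-3)\in\mathcal R_\ell$ for all $u<t$. Since $z_u(j_u)\le z_u(j_u-3)$, the second term gives
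\[
w_{\ell+1}\le(J+1)\gamma+Jw_\ell^2.
\]
Thus $v_\ell=2Jw_\ell$ satisfies $v_0\le1/2$ and $v_{\ell+1}\le\max\{4J(J+1)\gamma,\,v_\ell^2\}$. As $2^{-2^L}\le1/n\le\gamma\le n^{-0.35}$, we obtain $v_L\le4J(J+1)\gamma$. The point $(J,4L)$ lies in $\mathcal R_L$, so
\begin{equation}\label{eq:few}
Z_J(4LH)\le2(J+1)n^{0.6}.
\end{equation}

\paragraph{Step 3: from levels to ranks.}
We now use array positions. By \eqref{eq:few} and concentration, the following holds for all $b\in\mathcal B$, except with probability $n^{-4}$. At level $b$ the array has at least $b-n^{0.6}$ zeros, and at most $n^{0.7}$ of them lie beyond $b+4LH$.

On this event, for every $k$, at most $n^{0.7}$ of the $k$ smallest keys lie beyond $k+5LH$. This is trivial if $k+5LH\ge n$. Otherwise choose $b\in\mathcal B$ with $k+n^{0.6}\le b\le k+3n^{0.6}$, and note that the $k$ smallest keys are zeros at level $b$.

\paragraph{Step 4: removing the last turtles.}
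Choose the remaining $16L$ gaps independently and uniformly from their intervals. Fix an input that satisfies the lag hypothesis and the event of Step 3. Take the $k$ smallest keys as the zeros, and follow one zero.

While it is at a position $i>k+8LH$, it can be blocked only by a zero at $i-h>k+5LH$. Given the past, this has probability at most $n^{0.7}/n^{0.9}$. To finish beyond $k+8LH$, the zero must be blocked in at least $8L$ of the $16L$ passes. The probability of this is at most $2^{16L}n^{-1.6L}\le n^{-6}$.

After a union bound over $k$ and over the zeros, the total failure probability is at most $\delta+2n^{-4}$. Some fixed choice of the gaps does at least as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:short}}

\begin{proof}[Proof for comb sort]
Let $H_0$ be the power of two with $n\le16LH_0<2n$, and let
\[
\phi=\min\bigl\{\lfloor p/(33L)\rfloor,\ \lfloor0.04\log n\rfloor\bigr\}.
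\]
Apply Lemma~\ref{lem:phase} $\phi$ times, with $H=H_0,H_0/2,\ldots$. All these values are at least $n^{0.95}$. Except with probability $n^{-2}$, the lag is then at most $2n2^{-\phi}$. The final stage never costs more than $n^2$, so Lemma~\ref{lem:lag} bounds the average time by $O(pn+n^22^{-\phi})=O(n^22^{-\phi})$.
\end{proof}

\begin{proof}[Proof for shaker sort]
Fix a level in $\mathcal B$, and consider a generic gap $h\ge n^{0.95}$ with $Z(0)\ge3h$. By Lemma~\ref{lem:basic}(c), each chain has at least $2$ ones at nonpositive positions in expectation. By the mirror argument, it has at least $2$ zeros at positive positions in expectation.

By Lemma~\ref{lem:newman}, a chain $Q$ contains both such a one and such a zero with probability at least $1-2e^{-2}-2\Gamma_Q$. In that case the shaker pass removes one of its zeros from the positive side. So $Z(0)$ falls by at least
\[
(1-2e^{-2})h-2n^{0.6}\ge h/2.
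\]
Twelve decreasing generic gaps in $(H,2H]$ therefore turn the bound $Z(0)\le12H$ into $Z(0)\le6H$, at all levels in $\mathcal B$. Start from the power of two $H$ with $n\le12H<2n$, and halve it $\phi=\min\{\lfloor p/12\rfloor,\lfloor0.04\log n\rfloor\}$ times. This gives $Z(0)\le2n2^{-\phi}$.

Let $N_k$ be the number of the $k$ smallest keys that now lie beyond array position $k$. Comparing $k$ with a nearby level as in Step 3, we get $\max_kN_k\le2n2^{-\phi}+4n^{0.6}$, except with probability $n^{-4}$. A shaker pass with gap $1$ reduces every positive $N_k$ by one. The average time is therefore $O(n^22^{-\phi})$.
\end{proof}

\section{Upper Bounds for Long Gap Sequences}\label{sec:long}

Lemma~\ref{lem:basic}(d) gives no information about fewer than $\sqrt n$ keys. To sort the array completely, we rely instead on the randomness of the gaps. In this section, a pass may be a comb, shaker or brick pass.

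\begin{theorem}\label{thm:long}
There is a distribution on sequences of $O(\log^2n/(\log\log n)^2)$ gaps, not necessarily decreasing, whose passes sort any fixed input with probability at least $1-n^{-3}$.
\end{theorem}

By averaging, some fixed sequence sorts all but an $n^{-3}$ fraction of inputs. The final stage costs at most $n^2$ on the others, so we get the following.

\begin{corollary}\label{cor:long}
$\Comb(n)=O(n\log^2n/(\log\log n)^2)$.
\end{corollary}

Take the $k$ smallest keys as the zeros, and index the string so that array position $k$ becomes position $0$. Let $N$ be the number of zeros at positive positions. It equals the number of ones at nonpositive positions, and it never increases. The string has \defn{width} at most $D$ if all these misplaced bits lie in $(-D,D]$.

We use one property shared by the three kinds of pass. If $x_i=1$ and $x_{i+h}=0$ when a pass begins, then these two particles are exchanged during the pass. Indeed, no other comparator can move either of them first.

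\subsection{Negative Feedback for Almost Every Gap}

Let $R$ be the largest power of two that is at most $(\log n)^{1/20}$. Let $D\ge2^{\sqrt{\log n}}$ be a power of two, and put $H=D/R^5$. Let $\mathcal H$ be the set of integers in $(H,2H]$ with no prime factor at most $R$. Inclusion--exclusion and Mertens' estimate give
\begin{equation}\label{eq:rough}
|\mathcal H|\ge H\prod_{\pi\le R,\ \pi\text{ prime}}(1-1/\pi)-2^R=\Omega(H/\log R).
\end{equation}
For an integer $d$, define
\[
g(d)=\#\{i:x_i=1,\ x_{i+d}=0\}.
\]
Call a gap $h\in\mathcal H$ \defn{idle} if $g(h)<H/R^5$.

\begin{lemma}\label{lem:idle}
If the string has width at most $D$ and $N>6D/R^2$, then fewer than $2H/R$ gaps are idle.
\end{lemma}
\begin{proof}
We use a quantitative form of the classical fact that an array sorted at two gaps is sorted at their sum. For all integers $d,e$,
\begin{equation}\label{eq:subadd}
g(d+e)\le g(d)+g(e),\qquad g(-d)=g(d)+d.
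\end{equation}
The inequality follows by considering the value of $x_{i+d}$ when $x_i=1$ and $x_{i+d+e}=0$. The equality follows from $\sum_i(x_{i+d}-x_i)=d$.

Suppose the set $S$ of idle gaps has at least $2H/R$ elements. Its greatest common divisor is then at most $R$. This divisor has no prime factor at most $R$, so it is $1$.

Fix $l\in S$, and consider the Cayley graph of $\Z/l\Z$ with generators $\pm S$. It is connected. The elements of $S$ are distinct modulo $l$, so each closed neighborhood has at least $|S|$ vertices. Taking every third vertex of a shortest path gives disjoint closed neighborhoods. Hence the diameter is at most $3l/|S|\le3R$.

Every $d\in[1,2D]$ can therefore be written as
\[
d=\pm a_1\pm\cdots\pm a_j+ml,\qquad a_1,\ldots,a_j\in S,\quad j\le3R,
\]
where $-6RH\le ml\le2D+6RH$. Regard $ml$ as $|m|$ terms equal to $\pm l$. There are at most $3R^5$ terms in all, and the negative ones have total magnitude at most $12RH$. By \eqref{eq:subadd},
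\[
g(d)\le3R^5\cdot H/R^5+12RH\le15RH.
\]
Each pair consisting of a misplaced one and a misplaced zero is counted by one of these values. So
\[
N^2\le2D\cdot15RH=30D^2/R^4,
\]
which contradicts $N>6D/R^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:long}}

\begin{proof}
Let $T=\lceil48\log n/\log R\rceil$. Then $T\ge2R^{15}$ and $2^TR^{-T/4}\le n^{-6}$. We describe a phase of $2T$ passes that reduces the width from $D$ to $D/R$.

\paragraph{Reducing the number of misplaced bits.}
Draw $T$ gaps independently and uniformly from $\mathcal H$. A string of width at most $D$ has at most $D^2=R^{10}H^2$ inversions. Exchanging a one and a zero at distance $h$ removes exactly $h$ inversions. So a pass that is not idle removes at least $H^2/R^5$ of them, and there are at most $R^{15}$ such passes.

While $N>6D/R^2$, Lemma~\ref{lem:idle} and \eqref{eq:rough} show that the next gap is idle with conditional probability $O(\log R/R)\le R^{-1/2}$. For $N>6D/R^2$ to persist, at least $T/2$ gaps must be idle. This has probability at most $2^TR^{-T/4}\le n^{-6}$.

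\paragraph{Reducing the width.}
Assume now that $N\le6D/R^2$. Draw $T$ gaps independently and uniformly from the integers in $(D/(2R),D/R]$. A zero at $i>D/R$ moves unless the positive position $i-h$ holds a zero. Given the past, it fails to move with probability at most $2RN/D\le12/R\le R^{-1/2}$.

After $2R$ moves, the zero is no longer beyond $D/R$. So it remains beyond $D/R$ with probability at most $2^TR^{-T/4}\le n^{-6}$. The same argument applies to a one at a position $i\le-D/R$.

\paragraph{Putting the pieces together.}
Start with the least power of two $D\ge n$, and run phases until $D<2^{\sqrt{\log n}}$. This takes
\[
O(T\log n/\log R)=O\bigl(\log^2n/(\log\log n)^2\bigr)
\]
passes. By a union bound over phases, ranks $k$ and particles, every string then has width at most $D$, except with probability $n^{-3}$. The array is now $h$-sorted for every $h\ge2D$, meaning that all its chains modulo $h$ are sorted.

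We finish with Pratt's construction \cite{pratt}. If an array is $2h$-sorted and $3h$-sorted, then its out-of-order pairs $(i,i+h)$ are disjoint, and one pass $h$-sorts it. Moreover, $h$-sorting preserves sortedness at every other gap \cite[Section 5.2.1, Theorem K]{knuth}. Hence the gaps $2^a3^b<2D$, taken in decreasing order, complete the sort. There are $O(\log^2D)=O(\log n)$ of them.
\end{proof}

\section{AI Acknowledgment}

This paper, including its proofs, was written by an AI system.

\end{document}
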